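# A short proof that polynomially integrable magnetic billiards are circular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy and Mironov proved that if a convex billiard in a weak constant magnetic field has a non-constant integral polynomial in the velocity, then either the table is a disc or the parallel curves of its boundary satisfy strong algebraic restrictions. We give a short, self-contained proof that the table is always a disc. The argument is local on the boundary. It allows corners and needs neither convexity nor any restriction on the strength of the non-zero field.

## 1. Introduction

Identify the plane with $\mathbb C$. Fix $\beta>0$ and put $r=1/\beta$. The magnetic flow is
$$\dot z=v,\qquad \dot v=i\beta v,\qquad |v|=1 .$$
Its trajectories are the Larmor circles, which have radius $r$ and centre $z+irv$.

Let $\Omega\subset\mathbb C$ be open and connected. For $|v|=1$, a real polynomial in the components of $v$ with coefficients continuous on $\overline\Omega$ can be written as
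$$\Phi(z,v)=\sum_{|k|\le M}a_k(z)\,v^k,\qquad a_k\in C(\overline\Omega).$$
We call $\Phi$ a *polynomial integral of the flow* if it is constant along trajectories in $\Omega$. It is *reflection invariant* on a regular $C^1$ arc $\gamma\subset\partial\Omega$, with unit tangent $\tau$, if
$$\Phi(z,\tau u)=\Phi(z,\tau/u)\qquad(z\in\gamma,\ |u|=1).$$
If this also holds on every smooth piece of $\partial\Omega$, then $\Phi$ is a *polynomial integral of the billiard*. This is the definition used in [1].

### Known results

The main theorem of [1] is the following.

**Theorem A (Bialy–Mironov).** *Let $\Omega$ be a bounded convex domain with piecewise smooth boundary, every smooth piece having curvature at least $\beta$. Suppose the billiard has a non-constant polynomial integral. Then either $\partial\Omega$ is a circle, or every smooth piece $\gamma$ is non-circular and has the following property. The parallel curves of $\gamma$ at distances $\pm r$ lie on irreducible algebraic curves that are smooth in $\mathbb C^2$, and the projective closures of these curves are tangent to the line at infinity at each of their non-singular, non-isotropic points on that line.*

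Bialy and Mironov deduce that a non-circular table is polynomially integrable for at most finitely many $\beta$. They conjecture that the second alternative never occurs. Their method was extended to the sphere and the hyperbolic plane in [2], and to strong fields by Bialy, Mironov and Shalom [3].

Building on [3], Bhandari [4] recently proved that the table must be a disc when its boundary is a $C^\infty$ Jordan curve, the integral has $C^\infty$ coefficients, and $r$ is less than half the tubular radius of the boundary. These hypotheses exclude the weak fields of Theorem A, and they exclude corners.

### What is new

**Theorem 1.** *Let $\beta>0$, let $\Omega$ be any connected open set, and let $\Phi$ be a non-constant polynomial integral of the flow. Then the regular $C^1$ arcs of $\partial\Omega$ on which $\Phi$ is reflection invariant either all lie on concentric circles or all lie on parallel lines.*

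*In particular, if $\partial\Omega$ is a piecewise $C^1$ Jordan curve and the billiard has a non-constant polynomial integral, then $\partial\Omega$ is a circle.*

Theorem A follows at once, since its first alternative always holds. This also proves the polynomial form of the conjecture of [1], which to my knowledge was open outside the setting of [4]. Both cases of Theorem 1 occur, with the integrals $|z+irv|^2$ and $\operatorname{Im}(z+irv)$.

The proof is simpler than the earlier ones in two places.

* **Polynomiality.** In [1], the integral is shown to be a polynomial in the Larmor centre by mollification, an induction using Hadamard's lemma, and a recurrence for Fourier coefficients. Here it follows because each derivative in position removes one Fourier mode (§2).
* **Rigidity.** The proof in [1] uses a third-order expansion of the reflection law, its integration to a Hessian identity, a treatment of multiple factors, a projective argument, and a separate dynamical argument for circular arcs. The proof in [4] starts from the results of [3] and adds a global winding formula and a second Fourier mode. We use none of these steps. We write the integral in the moving frame of a single arc and compare leading terms at infinity (§3).

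**Credit.** Passing to Larmor centres, and deducing algebraicity from constancy on a parallel curve, are ideas of [1]. Identity (3) and the count of exponents in Step 4 appear in [4]. Fourier expansion of an integral in the velocity angle is classical; see [5] for magnetic flows. Complexifying the boundary is standard for algebraically integrable billiards; see [6, 7]. The main new ingredient is the estimate in Step 3, which makes a local proof possible.

## 2. The integral is a polynomial in the Larmor centre

**Lemma 2.** *For every polynomial integral $\Phi$ of the flow there is $F\in\mathbb C[Z,W]$, with $F(c,\bar c)$ real for all $c\in\mathbb C$, such that*
$$\Phi(z,v)=F(z+irv,\ \bar z-ir/v)\qquad (z\in\overline\Omega,\ |v|=1).$$

*Proof.* Write $v=e^{i\theta}$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. The generator $v\partial+v^{-1}\bar\partial+\beta\partial_\theta$ of the flow annihilates $\Phi$ in the sense of distributions. Setting $a_k=0$ for $|k|>M$, we get
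$$\partial a_{k-1}+\bar\partial a_{k+1}+i\beta k\,a_k=0\qquad(k\in\mathbb Z).\tag{1}$$
This system has constant coefficients, so $\partial$ and $\bar\partial$ map solutions to solutions. If a solution vanishes outside the range $m\le k\le n$, then the equations with $k=n+1$ and $k=m-1$ give $\partial a_n=0$ and $\bar\partial a_m=0$. Thus each of $\partial,\bar\partial$ shortens the range by one. Hence all derivatives of order $2M+1$ of all the $a_k$ vanish. Since $\Omega$ is connected, the $a_k$ are polynomials in $z,\bar z$.

These polynomials satisfy (1) on all of $\mathbb C$, so they extend $\Phi$ to a real integral of the flow in the whole plane. With $c=z+irv$, the states $(z,v)$ and $(c-ir,1)$ lie on the same trajectory. Take $F(c,\bar c)=\Phi(c-ir,1)$. ∎

## 3. Proof of Theorem 1

Let $F$ be given by Lemma 2. It is non-constant, and since $F(c,\bar c)$ is real, the coefficients of $Z^jW^k$ and $Z^kW^j$ are conjugate. So $F$ has the same degree $N\ge1$ in each variable.

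Let $p(Z)$ be the coefficient of $W^N$ in $F$, and let $q(W)$ be the coefficient of $Z^N$. Then
$$q(W)=\overline{p(\overline W)},\qquad d:=\deg p=\deg q\le N .$$
These polynomials do not depend on any choice of arc.

### Step 1. The reflection law in the moving frame

Let $z(s)$ be an arclength parametrization of an arc on which $\Phi$ is reflection invariant. Put $w=\bar z$ and $\tau=z'$, so that $w'=1/\tau$. Define
$$H(X,Y)=F\big(z+\tau(X+iY),\ w+\tau^{-1}(X-iY)\big).$$
This is a non-zero polynomial in $X,Y$ whose coefficients depend on $s$. We evaluate it only at real $X,Y$.

On the circle $X+iY=iru$, $|u|=1$, we have
$$H=F\big(z+ir\tau u,\ w-ir\tau^{-1}u^{-1}\big)=\Phi(z,\tau u).$$
Replacing $u$ by $1/u$ changes the sign of $X$ and fixes $Y$. So reflection invariance says
$$H(X,Y)=H(-X,Y)\qquad\text{when } X^2+Y^2=r^2.\tag{2}$$
In particular, the coefficients of $u^N$ and $u^{-N}$ agree:
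$$g:=(ir\tau)^N q(w)=(-ir/\tau)^N p(z).\tag{3}$$

*Suppose that $p$ is constant.* By (3), $\tau$ is constant on each arc, so each arc is straight. (In the setting of Theorem A this is already impossible.) Then $H(X,Y)=h(s+X,Y)$ for a fixed polynomial $h$. By (2), for $|Y|<r$ the polynomial $h(\cdot,Y)$ has period $2\sqrt{r^2-Y^2}$, so it is constant. Thus $F(c,\bar c)$ is invariant under translations parallel to the arc. Since $F$ is non-constant, all the arcs are parallel.

*From now on $p$ is non-constant.* We work near a point of an arc where $p(z)\ne0$.

### Step 2. The arc is algebraic

By (3), the continuous function $\tau$ is a $2N$-th root of $(-1)^Np(z)/\overline{p(z)}$. So $z(s)$ locally solves a real-analytic differential equation. Therefore $z,w,\tau$ are real-analytic, and they extend holomorphically to nearby complex $s$.

Define the curvature $\kappa$ by $\tau'=i\kappa\tau$. Differentiating $H$ with respect to $s$ gives, by the chain rule,
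$$H'=(1-\kappa Y)\,H_X+\kappa X\,H_Y.\tag{4}$$

Choose $Y\in\{r,-r\}$ such that $1-\kappa Y\neq0$ at our point. Differentiating (2) along the circle at $(0,Y)$ gives $H_X(0,Y)=0$. By (4), $H(0,Y)$ is then independent of $s$. That is,
$$F(c,\tilde c)=\text{const},\qquad\text{where } c=z+iY\tau,\quad \tilde c=w-iY/\tau .$$
Here $c'=(1-\kappa Y)\tau\ne0$ and $\tilde c\,'=(1-\kappa Y)/\tau$. So $c$ is a local coordinate, and $\tilde c$ is an algebraic function of $c$. The same is then true of $\tau^{-2}=d\tilde c/dc$, and hence of $\tau$, $z$ and $w$. Since $z$ is also a local coordinate, $w$ and $\tau$ are algebraic functions of $z$.

Continue $w$ and $\tau$ analytically along a common path to a real ray $z\in(R,+\infty)$. There $w$ need no longer equal $\bar z$. But (2), (3) and (4) persist by the identity theorem, with
$$\frac{dw}{dz}=\tau^{-2},\qquad H'=\tau\frac{\partial H}{\partial z},\qquad \kappa=-i\frac{d\tau}{dz}.$$

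By Puiseux's theorem, a branch of an algebraic function is given for large $z$ by a convergent series in descending powers of some root $z^{1/n}$. The series may be differentiated term by term. Since $w$ is non-constant, as $z\to+\infty$ either
$$w=Az^\alpha+\cdots\ \text{ with }\alpha>0,\qquad\text{or}\qquad w=w_0+Az^{\alpha}+\cdots\ \text{ with }\alpha<0,$$
where $A\ne0$. In both cases $\tau^{-2}=dw/dz\sim\alpha Az^{\alpha-1}$.

### Step 3. The case $\alpha>0$ is impossible

Suppose $\alpha>0$ and put $\varepsilon=\tau/z$. The leading exponent of $\tau$ is $(1-\alpha)/2<1$, so
$$\varepsilon\to0,\qquad \kappa=\varepsilon\,(b+o(1)),\qquad\text{where } b=-i(1-\alpha)/2 .$$

Let $\nu$ be the largest exponent in the Puiseux series of the coefficients of $H$. Then there is a non-zero $P\in\mathbb C[X,Y]$ such that, coefficient by coefficient,
$$H=z^\nu\,(P+o(1)),\qquad H'=\varepsilon z^\nu\,(\nu P+o(1)).$$
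Divide (4) by $\varepsilon z^\nu$. Since $\kappa\to0$, we obtain
$$\frac{H_X}{\varepsilon z^\nu}\longrightarrow \nu P-bXP_Y\qquad\text{uniformly on the disc } X^2+Y^2\le r^2.\tag{5}$$
Because $\varepsilon\to0$, this gives $P_X=\lim z^{-\nu}H_X=0$. So $P=P(Y)$.

Now integrate (5) in $X$ over a horizontal chord of the disc. The left side gives $0$ by (2). The term $bXP_Y$ is odd in $X$, so it also gives $0$. Therefore
$$2\nu\sqrt{r^2-Y^2}\;P(Y)=0\qquad(|Y|<r),$$
and $\nu=0$.

Thus the coefficients of $H$ stay bounded as $z\to+\infty$. So does $g$, which is a Fourier coefficient of $H$ on the circle $X^2+Y^2=r^2$. But multiplying the two expressions in (3) gives
$$g^2=r^{2N}p(z)\,q(w).$$
This tends to infinity, because $p,q$ are non-constant and $z,w\to\infty$. This is a contradiction.

### Step 4. The case $\alpha<0$ gives a circle

Rewrite (3) as
$$q(w)=\Big(-\frac{dw}{dz}\Big)^{N}p(z).\tag{6}$$
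Let $\mu$ be the order of vanishing of $q$ at $w_0$, so that $0\le\mu\le d\le N$. Comparing leading exponents in (6) gives $\mu\alpha=N(\alpha-1)+d$, that is,
$$(N-\mu)\,|\alpha|+(N-d)=0 .$$
Hence $\mu=d=N$. With $z_0=\overline{w_0}$ and some $\lambda\neq0$, we therefore have
$$p(Z)=\lambda(Z-z_0)^N,\qquad q(W)=\bar\lambda(W-w_0)^N .$$

Now (6) says that the function
$$E=\frac{z-z_0}{w-w_0}\,\frac{dw}{dz}$$
satisfies $(-E)^N=\bar\lambda/\lambda$. So $E$ is a constant of modulus $1$. Its limit at infinity is $\alpha<0$, so $E=-1$. This means that $(z-z_0)(w-w_0)$ is constant. Continuing back to the real arc, we find that $|z-z_0|^2$ is constant near the chosen point.

The point $z_0$ is the only root of $p$, so it is the same for all chosen points on all arcs. On each arc, the derivative of $|z-z_0|^2$ thus vanishes wherever $z\ne z_0$, and it vanishes trivially where $z=z_0$. So every arc lies on a circle centred at $z_0$. This proves the first assertion of Theorem 1.

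Finally, suppose that $\partial\Omega$ is a Jordan curve made of finitely many such arcs. Being connected, it lies on just one of the concentric circles or parallel lines. A line contains no Jordan curve, and the only Jordan curve contained in a circle is the circle itself. This completes the proof of Theorem 1, and hence of Theorem A. ∎

## 4. Outer magnetic billiards

The same argument removes the non-circular alternative from the theorem of [1] on outer magnetic billiards.

Let $\Gamma$ be a smooth oriented closed convex curve whose signed curvature $k$ never equals $\beta$. This covers both cases considered in [1]. On each Larmor circle tangent to $\Gamma$ with matching orientation, the outer billiard map sends a point before the tangency to its mirror image in the common normal line.

**Corollary 3.** *If the outer magnetic billiard map of $\Gamma$ preserves a non-constant real polynomial, then $\Gamma$ is a circle.*

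*Proof.* Parametrize $\Gamma$ by arclength. The centres $z=\Gamma+ir\dot\Gamma$ of the tangent Larmor circles satisfy $\dot z=(1-rk)\dot\Gamma\neq0$. So they form a regular closed curve with the same normal lines as $\Gamma$. Invariance of the polynomial $F(c,\bar c)$ is exactly condition (2) along this curve. Steps 1–4 use only (2) and the fact that $F$ is real and non-constant. A regular closed curve cannot lie on a line, so the curve of centres is a circle. Hence so is its parallel curve $\Gamma$. ∎
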